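\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Periodic solutions for the Keller--Segel system]
{Topological degree and time-periodic solutions of large mass for the
Keller--Segel system with a drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Keller--Segel system
\[
u_t=\dv(\nabla u-u\nabla v-ub),\qquad
-\Delta v+\alpha v=u-\frac{M}{|\Sigma|},\qquad \int_\Sigma u=M,
\]
with no-flux conditions on a bounded planar domain or a compact surface
$\Sigma$. Here $\alpha\ge0$, and the drift $b$ is bounded, measurable and
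periodic in time. We compute the Leray--Schauder degree of the periodic
solutions for every $M\notin4\pi\mathbb N$, and for every
$M\notin8\pi\mathbb N$ if $\Sigma$ is closed. It follows that periodic
solutions exist for all these masses when $\chi(\Sigma)\le0$. On a simply
connected planar domain, every incompressible drift admits a nonconstant
periodic solution for all $M>8\pi$ outside a discrete set. No smallness or
gradient structure is assumed. The main step is a parabolic form of the
Brezis--Merle alternative: at an interior time, a limit of solutions cannot
contain both a Dirac mass and a diffuse part.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact, connected, oriented Riemannian surface with smooth,
possibly empty, boundary. The main example is the closure of a smooth bounded
domain in $\R^2$. We are concerned with the Keller--Segel system
\begin{equation}\label{ks}
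\begin{cases}
u_t=\dv(\nabla u-u\nabla v-ub)&\text{in }\Sigma,\\
-\Delta v+\alpha v=u-M/|\Sigma|&\text{in }\Sigma,\\
(\nabla u-u\nabla v-ub)\cdot\nu=\partial_\nu v=0&\text{on }\partial\Sigma,
\end{cases}
\end{equation}
subject to
\begin{equation}\label{mass}
u>0,\qquad \int_\Sigma u=M,\qquad \int_\Sigma v=0 .
\end{equation}
The constants $\alpha\ge0$, $M>0$ and the bounded measurable vector field
$b=b(x,t)$ are given. We write $v=Gu$ for the solution of the elliptic part.
By a solution on a time interval $I$ we mean a weak solution
$u\in C(\Sigma\times I)\cap L^2_{loc}(I;H^1(\Sigma))$. It is smooth when $b$ is.

System \eqref{ks} describes cells which diffuse and move towards a chemical
that they secrete \cite{KS,JL}. The field $b$ stands for an ambient flow or an
external stimulus. In two dimensions the mass is invariant under the scaling
of the equation, and solutions of large mass may blow up in finite time. The
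critical values of $M$ are
\[
\mathcal C=4\pi\mathbb N\quad\text{if }\partial\Sigma\ne\emptyset,\qquad
\mathcal C=8\pi\mathbb N\quad\text{if }\partial\Sigma=\emptyset .
\]

We ask whether a $T$-periodic drift admits a $T$-periodic solution of a
prescribed mass. The drift is called {\bf incompressible} if $\dv b=0$ and
$b\cdot\nu=0$ in the weak sense. In that case $u\equiv M/|\Sigma|$ solves the
problem. We refer to it as the {\bf trivial solution}, and to any other as a
{\bf nontrivial solution}.

If $b=\nabla\psi$ with $\psi=\psi(x)$, the free energy decreases. Periodic
solutions are then stationary, and the problem becomes the mean field equation
\begin{equation}\label{mf}
-\Delta v+\alpha v
=M\Bigl(\frac{e^{v+\psi}}{\int_\Sigma e^{v+\psi}}-\frac1{|\Sigma|}\Bigr),
\qquad \partial_\nu v=0,\qquad\int_\Sigma v=0 .
\end{equation}
Solutions of large mass are obtained by min-max methods in \cite{WW,Dj,Ba}.
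Compactness for $M\notin\mathcal C$ rests on the work of Brezis--Merle
\cite{BM}, Li--Shafrir \cite{LS} and Li \cite{Li}. The degree was computed by
Chen and Lin on closed surfaces, and by Ahmedou, Hu and Wang on surfaces with
boundary. To state their result, put
\begin{equation}\label{dM}
d(M)=\frac1{k!}\prod_{i=1}^k\bigl(i-\chi(\Sigma)\bigr),\qquad
k=\Bigl\lfloor\frac M{8\pi}\Bigr\rfloor ,
\end{equation}
where $\chi(\Sigma)$ is the Euler characteristic and the empty product is $1$.

\begin{theoremA}[\cite{CL,AHW}]
Let $\alpha=0$ and $M\notin\mathcal C$. On large balls of functions with zero
mean, the map $v\mapsto v-MG(e^v/\int_\Sigma e^v)$ has Leray--Schauder degree
$d(M)$.
\end{theoremA}

As usual, by elliptic regularity it makes no difference whether this degree is
taken in $H^1$, $C^1$ or $C^{2,\gamma}$.

For a general drift there is no decreasing free energy and no reduction to
\eqref{mf}. Periodic solutions of Keller--Segel systems without logistic
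damping have been constructed for small forcing, see \cite{HS,X}. Steady
spikes for a chemotaxis--fluid model were obtained by gluing in \cite{KLW}.
In another direction, Kiselev and Xu \cite{KX} showed that for a given initial
density, a sufficiently mixing incompressible flow prevents blow-up. We know
of no existence theorem for periodic solutions with a general drift and a
large mass. Our first result provides one.

\begin{theorem}\label{t1}
Let $b$ be bounded and $T$-periodic, and let $M\notin\mathcal C$. Problem
\eqref{ks}--\eqref{mass} has a $T$-periodic solution in each of the following
cases:
\begin{enumerate}
\item[(i)] $\chi(\Sigma)\le0$;
\item[(ii)] $\chi(\Sigma)=1$ and $M<8\pi$;
\item[(iii)] $\chi(\Sigma)=2$ and $M<16\pi$.
\end{enumerate}
If $b$ does not depend on $t$, the solution can be taken stationary.
\end{theorem}

Case (i) covers all planar domains with a hole and all closed surfaces of
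positive genus. For an incompressible drift the point is to find a solution
other than the constant.

\begin{theorem}\label{t2}
Let $b$ be bounded, $T$-periodic and incompressible. Let $\mathcal D$ be the
set of positive eigenvalues of the linear problem \eqref{eig}, which has no
finite accumulation point. If $M\notin\mathcal C\cup\mathcal D$, then
\eqref{ks}--\eqref{mass} has a nontrivial $T$-periodic solution in each of the
following cases:
\begin{enumerate}
\item[(i)] $\chi(\Sigma)=1$ or $\chi(\Sigma)\le-1$, and $M>8\pi$;
\item[(ii)] $\chi(\Sigma)=2$ and $M>16\pi$.
\end{enumerate}
If $b$ does not depend on $t$, the solution can be taken stationary.
\end{theorem}

Thus a flow may stabilize the constant state, but in these cases a nonconstant
periodic state survives, however strong the flow is. We show in
Section~\ref{s7} that the bound $8\pi$ in Theorem~\ref{t1}(ii) is optimal, and
that Theorem~\ref{t2} fails on the torus.

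Both theorems come from a degree count. For a bounded $T$-periodic field $F$,
let $P(F)$ be the $T$-periodic solution of
\begin{equation}\label{fp}
u_t=\dv(\nabla u-uF),\qquad(\nabla u-uF)\cdot\nu=0,\qquad\int_\Sigma u=1 ,
\end{equation}
see Lemma~\ref{lP}. Let $Y$ be the space of $C^1$ functions on $\Sigma$ with
zero mean, and let $X=C(\R/T\mathbb Z;Y)$. The $T$-periodic solutions of
\eqref{ks}--\eqref{mass} correspond to the fixed points of the compact operator
\begin{equation}\label{op}
\mathcal T_M:X\to X,\qquad \mathcal T_M(v)=M\,G\,P(\nabla v+b).
\end{equation}
To define its degree we need an a priori bound. The bound that we prove is
local in time and does not use periodicity.

\begin{theorem}\label{t3}
Let $\Lambda,\tau>0$, and let $J$ be a compact subset of
$(0,\infty)\setminus\mathcal C$. There is $C=C(\Sigma,\Lambda,\tau,J)$ such
that, whenever $|b|\le\Lambda$, $\alpha\le\Lambda$ and $M\in J$, every solution
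of \eqref{ks}--\eqref{mass} on $(t_0-\tau,t_0+\tau)$ satisfies
\[
C^{-1}\le u(\cdot,t_0)\le C\quad\text{in }\Sigma .
\]
\end{theorem}

In particular, for $M\notin\mathcal C$ no bounded drift can produce blow-up in
infinite time, and for $t\ge1$ all global solutions obey a bound that is
independent of their initial values.

\begin{theorem}\label{t4}
Let $b$ be bounded and $T$-periodic, and let $M\notin\mathcal C$. For all large
balls $\mathcal B_R\subset X$,
\[
\deg(I-\mathcal T_M,\mathcal B_R,0)=d(M).
\]
If $b$ does not depend on $t$, then $\mathcal T_M$ maps $Y$ into itself, and the
same formula holds in $Y$.
\end{theorem}

The main work lies in Theorem~\ref{t3}. A sequence of solutions converges at
each time to a measure
\begin{equation}\label{dec}
\sum_i m_i\delta_{x_i}+f\,dx .
\end{equation}
For blow-up in infinite time with $b=0$, it is known from \cite{SS2,OSS} that
$m_i=8\pi$ in the interior and $m_i=4\pi$ on the boundary. Chen, Li and Wang
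\cite{CLW} developed a local theory, which allows H\"older continuous gradient
drifts, and proved \eqref{dec} with $m_i=8\pi$. Their theorem leaves open
whether the two parts of \eqref{dec} can occur together. If they could, blow-up
would put no restriction on $M$ beyond a lower bound. Suzuki \cite{Su} obtained
$f=0$ for blow-up in infinite time when $b=0$ and $v$ satisfies the Dirichlet
condition, a case without boundary concentration. We prove that the two parts
never occur together. The statement, Theorem~\ref{tloc}, is local, and it covers
bounded measurable drifts and boundary points.

Formally, a Dirac mass absorbs the density around it and then exceeds $8\pi$,
which is impossible. The difficulty is that a density of order one supplies an
excess mass of order $r^2$ at scale $r$, while a bounded drift, or the curvature
of the boundary, produces an error of the same order in the usual moment
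identity. We proceed as follows.

\smallskip
{\bf Step 1.} If $f\not\equiv0$, then $f$ is bounded away from zero near a
blow-up point. Hence the excess mass $\varepsilon$ in a ball of radius $r$ is at
least $cr^2$.

{\bf Step 2.} For suitable $r$, an identity with a backward Gaussian weight
keeps the second moment in this ball below $Cr^2\varepsilon$ during a time
$r^2$.

{\bf Step 3.} A core of width $r\sqrt\varepsilon$ would have a tail of order
$r^2\varepsilon|x|^{-4}$, whose second moment is too large by a factor
$|\log\varepsilon|$. So the core is much narrower at most times. The error in
the identity is then $o(\varepsilon)$, and we reach a contradiction.

\smallskip
Symmetrization and $\varepsilon$-regularity are used as in \cite{SS1,CLW}.
Backward Gaussians were applied to the Cauchy problem in the plane by Wei
\cite{We}. Step~3 is a local counterpart of the theorem of Blanchet, Carrillo
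and Masmoudi \cite{BCM} that solutions in the plane with mass $8\pi$ and finite
second moment concentrate.

\begin{remark}
We make no assertion for $M\in\mathcal C$. The fully parabolic system and
unbounded drifts are also outside the scope of the proof.
\end{remark}

Section~\ref{s2} contains the linear theory. In Section~\ref{s3} we describe
the limits of sequences of solutions, and in Section~\ref{s4} we exclude the
diffuse part and prove Theorem~\ref{t3}. The index of the trivial solution is
discussed in Section~\ref{s5}. Theorems~\ref{t4}, \ref{t1} and \ref{t2} are
proved in Section~\ref{s6}. Section~\ref{s7} deals with sharpness and with
non-periodic drifts. Two elementary inequalities are left to the appendix.

\section{Preliminary}\label{s2}

Let $w\ge0$ be a weak solution of $w_t=\dv(h\nabla w-wF)$ in
$B_1\times(-1,0]\subset\R^2\times\R$, where $\frac12\le h\le2$ and
$|F|\le\Lambda$. We shall use the following classical estimates \cite{AS,LSU},
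in which $\gamma\in(0,1)$ and the constants depend on $\Lambda$:
\begin{gather}
\|w\|_{C^\gamma(B_{1/2}\times(-1/4,0])}\le C\|w\|_{L^1(B_1\times(-1,0))},
\label{L1}\\
w(x,t)\le C(t)\,w(x',0)\qquad\text{for }x,x'\in B_{1/2},\ -\tfrac14<t<0 .
\label{L2}
\end{gather}

Near a point of $\Sigma$, take isothermal coordinates on a disc or a half-disc
centred at that point, in which the metric is $h^{-1}|dx|^2$ with $h(0)=1$.
The density $w=u/h$ of $u$ with respect to $dx$ turns the first equation of
\eqref{ks} into
\begin{equation}\label{chart}
w_t=\dv\bigl(\nabla(hw)-hw\nabla v-wb\bigr),
\end{equation}
with Euclidean operators. At a boundary point we extend $w$, $v$, $h$ and the
tangential component of $b$ evenly, and the normal component of $b$ oddly. By
the boundary conditions, the equations hold weakly in the whole disc, and $h$
is Lipschitz there. In particular \eqref{L1} and \eqref{L2} apply to the
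equation in \eqref{fp} up to the boundary.

\begin{lemma}\label{lP}
For every bounded $T$-periodic field $F$, problem \eqref{fp} has exactly one
$T$-periodic solution $P(F)$, and $P(F)>0$. The map
$P:L^\infty\to C(\Sigma\times\R/T\mathbb Z)$ is smooth, and it takes bounded
sets to relatively compact sets.
\end{lemma}

\begin{proof}
For a bounded periodic field $g$, let $\mathcal Lg$ be the periodic solution
with zero mean of $\phi_t=\dv(\nabla\phi-g)$, $(\nabla\phi-g)\cdot\nu=0$. The
operator $\mathcal L$ is bounded from $L^\infty$ to a H\"older space \cite{LSU}.
So \eqref{fp} is the Fredholm equation $u-\mathcal L(uF)=1/|\Sigma|$.

Let $u$ be a periodic solution of the equation and the boundary condition in
\eqref{fp}, of any mass. If $u(0)$ changed sign, the solutions starting from
$u(0)^+$ and $u(0)^-$ would both be positive at time $T$. Since they conserve
mass, we would get $\|u(T)\|_{L^1}<\|u(0)\|_{L^1}$. Hence $u$ is positive,
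negative or identically zero. The Fredholm operator is therefore injective, and
so invertible. This gives existence, uniqueness, positivity and smooth
dependence on $F$. Compactness follows from \eqref{L1}.
\end{proof}

Since $G:C(\Sigma)\to Y$ is bounded, the operator $\mathcal T_M$ is smooth and
compact. If $F$ does not depend on $t$, neither does $P(F)$, by uniqueness.
In particular,
\begin{equation}\label{gibbs}
P(\nabla v)=e^v\Big/\int_\Sigma e^v\qquad\text{for }v\in Y .
\end{equation}

\section{Profile of blow-up solutions}\label{s3}

\subsection{The local problem}

Fix $M_0>0$. In this section and the next, constants may depend on $M_0$. Put
$Q_L=B_L\times(-L^2,L^2)$ and
\[
V[w](x,t)=-\frac1{2\pi}\int_{\R^2}\frac{x-y}{|x-y|^2}\,w(y,t)\,dy .
\]
For $L\ge1$, let $\mathcal S_L$ be the set of bounded Borel functions $w\ge0$ on
$\R^2\times(-L^2,L^2)$, with $\int_{\R^2}w(\cdot,t)\le M_0$ for all $t$, which
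in $Q_L$ are positive continuous weak solutions of
\begin{equation}\label{loc}
w_t=\dv\bigl(\nabla(hw)-hwV[w]-wF\bigr)
\end{equation}
for some $h=h(x)$ and $F=F(x,t)$ that satisfy, for all $x\in\R^2$,
\[
\tfrac12\le h\le2,\qquad|\nabla h|\le1/L,\qquad|F|\le1/L .
\]
No estimate below depends on $\sup w$.

The form of \eqref{loc} is preserved by $w\mapsto r^2w(x_1+rx,t_1+r^2t)$, and
the bounds for $\nabla h$ and $F$ are multiplied by $r$. If we also change the
unit of time, and truncate $h$ outside a ball, we can bring any point of $Q_L$
to the origin and arrange that $L=1$ and $h(0)=1$.

\begin{theorem}\label{tloc}
Every sequence $w_n\in\mathcal S_1$ has a subsequence for which one of the
following holds:
\begin{enumerate}
\item[(a)] $w_n(\cdot,0)$ converges locally uniformly in $B_1$ to a positive
function;
\item[(b)] $w_n(\cdot,0)\,dx\rightharpoonup8\pi\sum_{p\in S}\delta_p$ in $B_1$,
where $S$ is finite and possibly empty.
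\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{s4}. Weak convergence of measures is
always tested against continuous functions with compact support.

Let $\phi$ be a test function supported in $B_L$. Symmetrizing the nonlinear
term, we have
\begin{equation}\label{weak}
\begin{split}
\frac d{dt}\int\phi w={}&\int(\phi_t+h\Delta\phi+F\cdot\nabla\phi)w\\
&-\frac1{4\pi}\iint
\frac{\bigl((h\nabla\phi)(x)-(h\nabla\phi)(y)\bigr)\cdot(x-y)}{|x-y|^2}\,
w(x)w(y).
\end{split}
\end{equation}
For $\phi$ independent of $t$, this gives
\begin{equation}\label{lip}
\Bigl|\frac d{dt}\int\phi w\Bigr|
\le C\bigl(\|D^2\phi\|_\infty+L^{-1}\|\nabla\phi\|_\infty\bigr).
\end{equation}
We fix $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ in
$B_{1/2}$.

\begin{lemma}\label{leps}
There are $\varepsilon_0>0$ and $\theta\in(0,\frac14)$ such that, if
$w\in\mathcal S_1$ and $\int_{B_1}w(\cdot,0)\le\varepsilon_0$, then
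$w\le16\theta^{-2}$ in $Q_\theta$.
\end{lemma}

\begin{proof}
Given $\varepsilon_0$, use \eqref{lip} with $\phi=\zeta$ to choose $\theta$ so
that $\int_{B_{1/2}}w\le2\varepsilon_0$ for $|t|\le4\theta^2$. Fix
$(x_1,t_1)\in Q_\theta$, and set
$\rho=\theta-\max\{|x-x_1|,\sqrt{t_1-t}\}$ for $t\le t_1$. Let $\rho^2w$ attain
its maximum over $\{\rho\ge0\}$ at $(\bar x,\bar t)$. It suffices to show that
this maximum is at most $16$.

Otherwise $\lambda=w(\bar x,\bar t)^{-1/2}<\rho(\bar x,\bar t)/4$. The function
$\tilde w=\lambda^2w(\bar x+\lambda x,\bar t+\lambda^2t)$ then satisfies
$\tilde w(0,0)=1$ and $\tilde w\le4$ in $B_2\times[-4,0]$. Hence
$|V[\tilde w]|\le C$ in $B_1\times[-1,0]$. Now \eqref{L1} gives
$1\le C\varepsilon_0$, where $C$ depends only on $M_0$. This is false for small
$\varepsilon_0$.
\end{proof}

\subsection{An identity for the excess mass}

Let
\[
\eta(z)=e^{-|z|^2/4},\qquad\omega_1(z)=\frac{|z|}{(1+|z|)^4},\qquad
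\omega_2(z)=\frac{|z|}{(1+|z|)^2}.
\]
For $|a|\le\frac14$ and $0<\sigma\le1$, write $z=(x-a)/\sqrt\sigma$ and define
\[
E(a,\sigma,t)=\int\zeta(x)\eta(z)w(x,t)\,dx-8\pi,\qquad
A_i(a,\sigma,t)=\int\omega_i(z)w(x,t)\,dx .
\]
Note that $A_1\le A_2$ and $|E|\le C$.

\begin{lemma}\label{lid}
Let $w\in\mathcal S_1$ with $h(0)=1$. Let $a(t)$ be a Lipschitz curve with
$|a|\le\frac14$, and let $\sigma(t)=t_*-t\in(0,1]$. Then, along
$(a(t),\sigma(t),t)$ and for almost every $t$,
\[
\Bigl|\frac d{dt}(\sigma E)-\frac{E^2}{8\pi}\Bigr|
\le C\Bigl[A_1A_2+(1+|\dot a|)\bigl(\sqrt\sigma A_1+\sigma^2\bigr)
+|a|\bigl(|E|+A_1\bigr)\Bigr].
\]
\end{lemma}

\begin{proof}
Put $\psi=\sigma\eta(z)$, and take $\phi=\zeta\psi$ in \eqref{weak}. Since
$|x-a|\ge\frac14$ where $\zeta\ne1$, we may replace $\phi$ by $\psi$ on the
right-hand side at the cost of $O((1+|\dot a|)\sigma^2)$. Likewise
$m:=\int\eta w=8\pi+E+O(\sigma^2)$. We have
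\[
\psi_t=-\Bigl(1+\frac{|z|^2}4\Bigr)\eta-\dot a\cdot\nabla\psi,\qquad
\nabla\psi=-\frac{\sqrt\sigma}2z\eta,\qquad
\Delta\psi=\Bigl(\frac{|z|^2}4-1\Bigr)\eta .
\]
The terms containing $F$ and $\dot a$ are $O((1+|\dot a|)\sqrt\sigma A_1)$.

Next we replace $h$ by $h(a)$, using $|h(x)-h(a)|\le\sqrt\sigma|z|$. In the
single integral this costs $O(\sqrt\sigma A_1)$. For the double integral, let
$Z=(h-h(a))\nabla\psi$ and $z'=(y-a)/\sqrt\sigma$. By symmetry we may assume
$|z|\le|z'|$. Then
\[
Z(x)-Z(y)=(h(x)-h(y))\nabla\psi(y)
+(h(x)-h(a))\bigl(\nabla\psi(x)-\nabla\psi(y)\bigr).
\]
By \eqref{A2}, this is bounded by
$C\sqrt\sigma|x-y|(\omega_1(z)+\omega_1(z'))$. So the cost is again
$O(\sqrt\sigma A_1)$.

By \eqref{A1}, the remaining double integral, with its sign and coefficient,
equals $h(a)m^2/8\pi+O(A_1A_2)$. Put $q=\frac14\int|z|^2\eta w\le CA_1$. Up to
the errors listed above, $\frac d{dt}\int\phi w$ is
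\[
-m-q+h(a)\Bigl(q-m+\frac{m^2}{8\pi}\Bigr)
=-2m+\frac{m^2}{8\pi}+(h(a)-1)\Bigl(q+\frac{m(m-8\pi)}{8\pi}\Bigr).
\]
Since $\sigma E=\int\phi w-8\pi\sigma$ and $|h(a)-1|\le|a|$, the lemma follows.
\end{proof}

\subsection{The limit measure}

For $h\equiv1$ and a H\"older continuous gradient drift, the value $8\pi$ in
the next proposition is due to \cite{CLW}. We give a proof that covers our
coefficients.

\begin{proposition}\label{pstr}
Let $w_n\in\mathcal S_L$ and $w_n(\cdot,0)\,dx\rightharpoonup\mu$ in $\R^2$.
Then
\[
\mu=8\pi\sum_{p\in S}\delta_p+f\,dx\quad\text{in }B_L,
\]
where $S\subset B_L$ is finite. For large $n$, the $w_n$ are uniformly bounded
and equicontinuous near each point of $(B_L\setminus S)\times\{0\}$. In
$B_L\setminus S$ the function $f$ is continuous, and either $f>0$ or
$f\equiv0$.
\end{proposition}

\begin{proof}
Let $S=\{p\in B_L:\mu(\{p\})\ge\varepsilon_0\}$. If $x_1\in B_L\setminus S$,
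then Lemma~\ref{leps}, after scaling, bounds $w_n$ near $(x_1,0)$. Hence
$V[w_n]$ is bounded in a smaller neighbourhood, where \eqref{L1} and \eqref{L2}
apply. This gives the equicontinuity and the continuous density $f$. If
$f(x_1)=0$, then by \eqref{L2} we have $w_n(x,t)\to0$ for $x$ near $x_1$ and all
small $t<0$. By equicontinuity, $f=0$ near $x_1$. As $B_L\setminus S$ is
connected, $f>0$ or $f\equiv0$.

It remains to find the mass $m$ of a point of $S$. We may assume that the point
is $0$, $L=1$ and $h_n(0)=1$. Choose $r_n\to0$ so slowly that
$\tilde w_n(x,s)=r_n^2w_n(r_nx,r_n^2s)$ satisfies
$\tilde w_n(\cdot,0)\,dx\rightharpoonup m\delta_0$. By \eqref{lip}, along a
subsequence $\tilde w_n(\cdot,s)\,dx\rightharpoonup\mu_s$ for every $s$, and
\[
\Bigl|\int\phi\,d\mu_s-m\phi(0)\Bigr|\le C|s|\,\|D^2\phi\|_\infty .
\]
Take $\phi=\zeta(x/K)$ and $\phi=|x|^2\zeta(x/K)$, and let $K\to\infty$. We
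obtain $\mu_s(\R^2)=m$ and $\int|x|^2d\mu_s\le C|s|$.

Now apply Lemma~\ref{lid} to $w_n$ with $a=0$, $t=r_n^2s$ and
$\sigma=r_n^2(1-s)$, where $|s|\le\frac12$. As $n\to\infty$, $E$ tends to a
function $E(s)$ with $E(0)=E_0:=m-8\pi$ and $E_0-C|s|\le E(s)\le E_0$. The
limits of $A_1$ and $A_2$ are $O(\sqrt{|s|})$. After integration we find
\[
(1-s)E_0\ge(1-s)E(s)=E_0+\frac{E_0^2}{8\pi}s+O(s^2).
\]
Thus $mE_0s\le Cs^2$ for $s$ of both signs, and so $E_0=0$.
\end{proof}

Positivity of the diffuse part away from the blow-up points is familiar from
finite time blow-up \cite{OSS,Ho}. We need a lower bound up to these points.

\begin{lemma}\label{llow}
In Proposition~\ref{pstr}, suppose that $f>0$. Then $f$ is bounded below by a
positive constant in a punctured neighbourhood of each $p\in S$.
\end{lemma}

\begin{proof}
Take a ball $B\Subset B_L$ centred at $p$, with $\overline B\cap S=\{p\}$. By
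equicontinuity there are $\kappa,\tau>0$ such that $U:=h_nw_n>\kappa$ on
$\partial B\times[-\tau,0]$ for all large $n$. We omit the index $n$. The
function $g=(\log(\kappa/U))^+$ vanishes on $\partial B\times[-\tau,0]$.

For $q\ge2$ write $g^q=\Phi(U)$. On $\{g>0\}$ we have
\[
\Theta:=U^2\Phi''(U)=qg^{q-1}+q(q-1)g^{q-2},\qquad
\Psi(U):=U\Phi'(U)-\Phi(U)=-qg^{q-1}-g^q ,
\]
and we set both equal to zero elsewhere. Test \eqref{loc} with $\Phi'(U)$ in
$B$. Since $\dv V[w]=-w$, the nonlinear term contributes
\[
\int_B\nabla\Psi(U)\cdot V[w]=\int_B\Psi(U)\,w\le0 .
\]
As $|F/h|\le2$, we get
\begin{equation}\label{moser}
\frac d{dt}\int_B\frac{g^q}h+\frac12\int_B\Theta|\nabla g|^2
\le2\int_B\Theta\le2q^2\int_B(1+g^q).
\end{equation}

For $q=2$, the Poincar\'e inequality for $g^{3/2}$ gives
$\int\Theta|\nabla g|^2\ge c\int g^3$. So $y=\int g^2/h$ satisfies
$y'+cy^{3/2}\le C$. Hence $y\le C$ on $[-\tau/2,0]$, whatever $y(-\tau)$ is.

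For every $q\ge2$ we have $\frac12\Theta|\nabla g|^2\ge|\nabla g^{q/2}|^2$, so
Moser's iteration applies to \eqref{moser}. Namely, let $q_i=2^i$ and
$N_i=1+\int_{-\tau/q_i}^0\int_Bg^{q_i}$ for $i\ge1$. A cut-off in time and the
inequality $\|\phi\|_4^4\le C\|\phi\|_2^2\|\nabla\phi\|_2^2$ yield
\[
N_{i+1}\le C^iN_i^2,\qquad\int_Bg(\cdot,0)^{q_i}\le C^iN_i .
\]
Since $N_1\le C$, we conclude that $g(\cdot,0)\le C$, uniformly in $n$.
\end{proof}

\section{Vanishing of the diffuse part}\label{s4}

The following proposition is the core of the paper.

\begin{proposition}\label{pmain}
Let $w_n\in\mathcal S_1$ with $h_n(0)=1$, and suppose that
$w_n(\cdot,0)\,dx\rightharpoonup\mu=8\pi\delta_0+\mu'$ in $\R^2$, where
$\mu'(\{0\})=0$. Then
\[
\liminf_{s\to0}s^{-2}\mu'(B_s)=0 .
\]
\end{proposition}

\begin{proof}
Assume instead that $\mu'(B_s)\ge cs^2$ for $0<s\le1$. In this proof, constants
may depend on $\mu$.

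\smallskip
{\bf Step 1. Choice of the scale.}
There is a sequence $r=r_j\to0$ such that
\begin{equation}\label{peak}
s^{-2}\mu'(B_s)\le Cr^{-2}\mu'(B_r)\qquad\text{for all }s\ge r .
\end{equation}
Indeed, if $s^{-2}\mu'(B_s)$ is bounded, any sequence will do. Otherwise choose
$r_j\ge1/j$ at which this function is at least half of its supremum over
$[1/j,\infty)$. Put
\[
\varepsilon=\mu'(B_r)\to0,\qquad N=\varepsilon/r^2\ge c,\qquad
\ell=r\sqrt\varepsilon=r^2\sqrt N .
\]
For $w=w_n$ define
\[
a(t)=\frac1{8\pi}\int x\,\zeta\Bigl(\frac x{2r}\Bigr)w(x,t)\,dx .
\]
We claim that $n=n_j$ can be chosen so large that
\begin{equation}\label{init}
|E(0,\sigma,0)|\le CN\sigma\quad\text{for }r^2\le\sigma\le1,\qquad
E(a(0),r^2,0)\ge c\varepsilon .
\end{equation}
It is enough to check this with $\mu$ in place of $w(\cdot,0)\,dx$. The first
bound follows from \eqref{peak} by summing over dyadic annuli. For $\mu$ we also
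have $|a(0)|\le Cr\varepsilon$, whence
$E(a(0),r^2,0)\ge c\varepsilon-C\varepsilon^2$.

From now on $w=w_{n_j}$, $0\le t\le r^2$, and $o(1)$ refers to $j\to\infty$. We
write $\langle\cdot\rangle$ for the average over $t\in[0,r^2]$.

\smallskip
{\bf Step 2. Moment bounds.}
Let
\[
H(t)=N+\sup_{r^2\le\sigma\le1}\sigma^{-1}|E(0,\sigma,t)| .
\]
For $r\le s\le\frac12$ we have
\[
cs^{-2}\int_{B_s}|x|^2w\le E(0,2s^2,t)-E(0,s^2,t)\le3Hs^2 .
\]
Together with the mass bound, this gives $\int_{B_s}|x|^2w\le CHs^4$ for all
$s\ge r$. The mass of $B_{2s}\setminus B_s$ is therefore at most
$\min\{CHs^2,M_0\}$. Summing over dyadic $s$, we get
$\int_{|x|\ge r}w/|x|\le C\sqrt H$. It follows that
\[
A_2(0,\sigma,t)\le\frac1{\sqrt\sigma}\int_{B_{\sqrt\sigma}}|x|w
+\sqrt\sigma\int_{|x|\ge\sqrt\sigma}\frac w{|x|}\le C\sqrt{H\sigma}
\qquad(r^2\le\sigma\le1).
\]
Since $H\ge c$ and $E^2\le C|E|$, Lemma~\ref{lid} with the constant curve $0$
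gives $|\frac d{dt}(\sigma E)|\le CH\sigma$ in this range.

Given $t$ and $\sigma\in[r^2,\frac12]$, integrate this inequality from $0$ to
$t$, with $t_*=t+\sigma\le2\sigma$. For $\sigma\ge\frac12$ use $|E|\le C$. In
view of \eqref{init}, we obtain
\[
H(t)\le CN+Cr^{-2}\int_0^tH .
\]
By Gronwall's inequality, $H\le CN$ on $[0,r^2]$. Consequently
\begin{equation}\label{mom}
\int_{B_{2r}}|x|^2w\le C\ell^2,\qquad
\int_{|x|\ge r}\frac w{|x|}\le C\sqrt N,\qquad
\int_{|x|\ge r}\frac{r^3}{|x|^3}\,w\le C\varepsilon .
\end{equation}
These bounds and $|E(0,r^2,t)|\le C\varepsilon$ show that
$\int_{B_r}w=8\pi+O(\varepsilon)$. Since $\varepsilon=\ell^2/r^2$, Chebyshev's
inequality then gives
\begin{equation}\label{ball}
\int_{B_r\setminus B_s}w+\Bigl|\int_{B_s}w-8\pi\Bigr|\le C\frac{\ell^2}{s^2}
\qquad\text{for }0<s\le r .
\end{equation}

We also have
\begin{equation}\label{speed}
|a|\le C\ell,\qquad1+|\dot a|\le C\sqrt N .
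\end{equation}
The first bound is immediate from \eqref{mom}. For the second, take
$\phi=x_i\zeta(x/2r)$ in \eqref{weak}. The quotient
$|\nabla\phi(x)-\nabla\phi(y)|/|x-y|$ vanishes on $B_r\times B_r$, and is at most
$C/\max\{|x|,|y|\}$ elsewhere. Also $\Delta\phi=0$ in $B_r$,
$|\Delta\phi|\le C/|x|$ and $|\nabla\phi|\le C$. Hence
$|\dot a|\le C+C\int_{|x|\ge r}w/|x|$.

\smallskip
{\bf Step 3. The velocity outside the core.}
Let $\beta=V[w]+F/h$. We claim that, for a large fixed $R$,
\begin{equation}\label{vel}
\Bigl|\beta(x,t)+\frac{4x}{|x|^2}\Bigr|\le\frac{C\ell}{|x|^2}
\qquad\text{for }R\ell\le|x|\le\frac r2 .
\end{equation}
Put $s=|x|$ and split the integral $V[w](x)$ into three parts. By \eqref{mom}
and \eqref{ball}, the ball $B_{s/2}$ contributes
\[
-\frac x{2\pi s^2}\int_{B_{s/2}}w+O\Bigl(s^{-2}\int_{B_r}|y|w\Bigr)
=-\frac{4x}{s^2}+O\Bigl(\frac\ell{s^2}\Bigr).
\]
The annulus $B_r\setminus B_{s/2}$ contains $B_{s/2}(x)$, and its mass is at most
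$C\ell^2/s^2\le\varepsilon_0$ if $R$ is large. Lemma~\ref{leps}, after scaling,
gives $w\le Cs^{-2}$ in $B_{\theta s/2}(x)$. This ball contains $B_\ell(x)$ if
$R\ge2/\theta$. Treating $|y-x|<\ell$ and $|y-x|\ge\ell$ separately, we see that
the annulus contributes at most
\[
C\ell s^{-2}+C\ell^{-1}\cdot\ell^2s^{-2}\le C\ell s^{-2}.
\]
Finally, the exterior of $B_r$ and the term $F/h$ contribute at most
$C\sqrt N=C\ell/r^2$. This proves \eqref{vel}.

\smallskip
{\bf Step 4. The tail.}
We claim that
\begin{equation}\label{tail}
\Bigl\langle\int_{B_{2R\ell}\setminus B_{R\ell}}w\Bigr\rangle
\le\frac C{|\log\varepsilon|}.
\end{equation}
In polar coordinates $(s,\vartheta)$, let
$y(s)=\langle\int_0^{2\pi}hw\,d\vartheta\rangle$. This function is locally in
$H^1$. Integrate $w_t=\dv(\nabla(hw)-hw\beta)$ over $B_s\times(0,r^2)$. By
\eqref{vel} and \eqref{ball}, for almost every $s\in(R\ell,r/2)$,
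\[
sy'+4y+O\Bigl(\frac\ell s\Bigr)y
=\frac1{r^2}\int_{B_s}\bigl(w(\cdot,r^2)-w(\cdot,0)\bigr)
=O\Bigl(\frac{\ell^2}{r^2s^2}\Bigr).
\]
Thus $W=s^4y$ satisfies $W'\ge-C\ell s^{-2}W-C\ell^2s/r^2$. Since
$\int_{R\ell}^\infty\ell s^{-2}ds=1/R$, we deduce that
\[
W(s_1)\le CW(s)+C\ell^2s^2/r^2\qquad\text{for }R\ell\le s_1\le s\le r/2 .
\]
Divide by $s$ and integrate over $(2R\ell,r/2)$. By \eqref{mom},
\[
\int_{2R\ell}^{r/2}W\,\frac{ds}s
\le2\Bigl\langle\int_{B_r}|x|^2w\Bigr\rangle\le C\ell^2 .
\]
Hence $W(s_1)\log(r/4R\ell)\le C\ell^2$ for $R\ell\le s_1\le2R\ell$. The left-hand
side of \eqref{tail} is at most $2\int_{R\ell}^{2R\ell}s^{-3}W\,ds$, and
$r/\ell=\varepsilon^{-1/2}$. So \eqref{tail} follows.

\smallskip
{\bf Step 5. The core is narrow.}
Let
\[
D(t)=\frac1\ell\int_{B_r}|x-a(t)|\,w(x,t)\,dx .
\]
By \eqref{mom} and \eqref{speed}, $D\le C$. We claim that
\begin{equation}\label{narrow}
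\langle D\rangle\to0 .
\end{equation}
If not, then along a subsequence $D$ is bounded below by a positive constant on
a fixed proportion of $[0,r^2]$. By \eqref{tail}, there are times $t_j$ with
\[
D(t_j)\ge c>0,\qquad\int_{B_{2R\ell}\setminus B_{R\ell}}w(\cdot,t_j)\to0 .
\]
For each $L$, the functions $\tilde w_j=\ell^2w(\ell x,t_j+\ell^2t)$ belong to
$\mathcal S_L$ when $j$ is large. Pass to a subsequence such that
$\tilde w_j(\cdot,0)\,dx\rightharpoonup\tilde\mu$. On the balls $B_{r/\ell}$,
which exhaust $\R^2$, these measures have bounded second moments, and their
masses tend to $8\pi$. Hence $\tilde\mu(\R^2)=8\pi$, and the integrals over
$B_{r/\ell}$ of continuous functions of linear growth converge.

The measure $\tilde\mu$ vanishes on an open annulus. By
Proposition~\ref{pstr} it has no diffuse part, so $\tilde\mu=8\pi\delta_\xi$ for
some $\xi\in\R^2$. Moreover,
\[
\frac{a(t_j)}\ell=\frac1{8\pi}\int_{B_{r/\ell}}x\,\tilde w_j(x,0)\,dx
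+O(\sqrt\varepsilon)\to\xi .
\]
Therefore $D(t_j)\to0$, a contradiction.

\smallskip
{\bf Step 6. Conclusion.}
Fix $\delta\in(0,1)$. We apply Lemma~\ref{lid} along the curve $a(t)$, with
$\sigma=r^2-t$ and $0\le t\le(1-\delta)r^2$.

For $|x|\ge r$ we have $|z|\ge|x|/2r$. There
$\eta(z)+\omega_1(z)\le Cr^3/|x|^3$ and $\omega_2(z)\le Cr/|x|$. Using only
$\eta\le1$ in $B_r$, we get from \eqref{mom} and \eqref{ball} that
\begin{equation}\label{upper}
E\le C\varepsilon,\qquad\text{with $C$ independent of $\delta$.}
\end{equation}
In $B_r$ we may also use $1-\eta\le|z|^2$ and $\omega_i\le|z|$. This gives
\[
|E|\le C_\delta\varepsilon,\qquad
A_1\le C_\delta(\sqrt\varepsilon\,D+\varepsilon),\qquad
A_2\le C_\delta\sqrt\varepsilon .
\]
By \eqref{speed}, $(1+|\dot a|)\sqrt\sigma\le C\sqrt\varepsilon$ and
$|a|\le C\sqrt\varepsilon$. Also $\sigma\le r^2\le C\varepsilon$. Hence
Lemma~\ref{lid} yields
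\[
\Bigl|\frac d{dt}(\sigma E)\Bigr|\le C_\delta\,\varepsilon\,(D+\sqrt\varepsilon).
\]
Integrate over $[0,(1-\delta)r^2]$, and use \eqref{init}, \eqref{narrow} and
\eqref{upper}. We arrive at
\[
cr^2\varepsilon\le C\delta r^2\varepsilon+C_\delta\,o(1)\,r^2\varepsilon .
\]
This is impossible if $\delta$ is small and $j$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tloc}]
Pass to a subsequence such that $w_n(\cdot,0)\,dx\rightharpoonup\mu$, and apply
Proposition~\ref{pstr}. If $f\equiv0$, we have (b). Suppose that $f>0$ and
$p\in S$. By Lemma~\ref{llow}, $f\ge c>0$ near $p$. After bringing $p$ to the
origin and normalizing $h_n(0)=1$, this contradicts Proposition~\ref{pmain}.
Hence $S$ is empty, and (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
We may take $t_0=0$. Let $u_n$ be any sequence of solutions as in the theorem,
with data $b_n$, $\alpha_n$, $M_n$. We may assume that $u_n(\cdot,0)$ converges
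weakly to a measure $\mu$ on $\Sigma$, whose total mass lies in $J$.

Consider a chart $B_{2s}$ as in Section~\ref{s2}, reflected if its centre is on
the boundary. Let $w_n=u_n/h$ in $B_{2s}$ and $w_n=0$ elsewhere. Then
\[
-\Delta v_n=w_n-h^{-1}\bigl(M_n/|\Sigma|+\alpha_nv_n\bigr)\quad\text{in }B_{2s}.
\]
By elliptic estimates with $L^1$ data, $v_n$ is bounded in $L^3$. So the
difference between $v_n$ and the logarithmic potential of $w_n$ is bounded in
$W^{2,3}(B_s)$, and $\nabla v_n-V[w_n]$ is uniformly bounded in $B_s$. Thus
\eqref{chart} has the form \eqref{loc} with a uniformly bounded $F$. After a
fixed dilation, $w_n\in\mathcal S_1$ with $M_0=2\max J$.

Cover $\Sigma$ by finitely many such charts, and apply Theorem~\ref{tloc} in
each. The two alternatives exclude each other on overlaps. Since $\Sigma$ is
connected, the same one holds everywhere. In case (b), $\mu$ is a sum of Dirac
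masses, of size $8\pi$ in the interior and, because of the reflection, of size
$4\pi$ on the boundary. Then $\mu(\Sigma)\in\mathcal C$, which is false. So a
subsequence of $u_n(\cdot,0)$ converges uniformly to a positive function. As the
sequence was arbitrary, the theorem follows.
\end{proof}

\section{An eigenvalue problem}\label{s5}

Let $b$ be incompressible. Then $P(b)=1/|\Sigma|$, and the trivial solution
corresponds to the fixed point $0$ of $\mathcal T_M$. Linearization at this
solution leads to
\begin{equation}\label{eig}
\begin{cases}
\varphi_t-\Delta\varphi+b\cdot\nabla\varphi
=\dfrac M{|\Sigma|}(\varphi-\alpha G\varphi),\qquad\partial_\nu\varphi=0,\\[2mm]
\varphi(\cdot,t+T)=\varphi(\cdot,t),\qquad\int_\Sigma\varphi=0 .
\end{cases}
\end{equation}
Let $\mathcal D$ be the set of $M>0$ for which \eqref{eig} has a nonzero
solution.

\begin{lemma}\label{lind}
The set $\mathcal D$ has no finite accumulation point. If $M\notin\mathcal D$,
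then $0$ is an isolated fixed point of $\mathcal T_M$, of index $1$ or $-1$. If
$b$ does not depend on $t$, the same is true in $Y$.
\end{lemma}

\begin{proof}
We have $\mathcal T_M'(0)=M\mathcal K$, where
$\mathcal K\xi=G\,P'(b)[\nabla\xi]$. The operator $\mathcal K$ is compact and
independent of $M$. Differentiating \eqref{fp}, we see that
$\varphi=MP'(b)[\nabla\xi]$ is the periodic solution with zero mean of
\[
\varphi_t=\dv\Bigl(\nabla\varphi-\varphi b-\frac M{|\Sigma|}\nabla\xi\Bigr)
\]
with no flux through the boundary. Hence $\xi=M\mathcal K\xi$ exactly when
$\xi=G\varphi$ for a solution $\varphi$ of \eqref{eig}. So $\mathcal D$ consists
of the reciprocals of the positive eigenvalues of $\mathcal K$, which proves the
first assertion. For $M\notin\mathcal D$ the operator $I-M\mathcal K$ is
invertible, and the Leray--Schauder index formula \cite[\S8]{De} applies. The
argument in $Y$ is the same.
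\end{proof}

\begin{remark}
Let $\alpha=0$. If all solutions with zero mean of
$\varphi_t-\Delta\varphi+b\cdot\nabla\varphi=0$, $\partial_\nu\varphi=0$, decay
faster than $e^{-Mt/|\Sigma|}$, then $M\notin\mathcal D$. So flows which make the
trivial solution linearly asymptotically stable are not excluded by this
condition.
\end{remark}

\section{The degree formula and existence results}\label{s6}

\begin{proof}[Proof of Theorem~\ref{t4}]
First replace $(b,\alpha)$ by $(sb,s\alpha)$ with $0\le s\le1$. This is a compact
homotopy, and by Theorem~\ref{t3} its fixed points are bounded in $X$. So we may
assume that $b=0$ and $\alpha=0$.

Let $\bar v\in Y$ be the time average of $v\in X$, and define
\[
\mathcal H_s(v)=M\,G\,P(\nabla v_s),\qquad v_s=(1-s)v+s\bar v,\qquad0\le s\le1 .
\]
Suppose that $v=\mathcal H_s(v)$, and put $u=MP(\nabla v_s)$, so that $v=Gu$.
Since $\bar v$ does not depend on $t$ and $G$ is symmetric,
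\[
\frac d{dt}\int_\Sigma\Bigl(u\log u-\frac{1-s}2\,u\,Gu-s\,u\bar v\Bigr)
=-\int_\Sigma u\,|\nabla(\log u-v_s)|^2 .
\]
By periodicity the right-hand side vanishes. Hence $u_t=0$ and $v=\bar v=v_s$.
Thus $u$ is a stationary solution of \eqref{ks}--\eqref{mass}, and the fixed
points of $\mathcal H_s$ are bounded uniformly in $s$.

The map $\mathcal H_1$ takes values in $Y$. By \eqref{gibbs}, its restriction to
$Y$ is $v\mapsto MG(e^v/\int_\Sigma e^v)$. The reduction property of the degree
\cite[\S8]{De} and Theorem~A give
\[
\deg(I-\mathcal T_M,\mathcal B_R,0)=\deg(I-\mathcal H_1,\mathcal B_R,0)
=\deg\bigl((I-\mathcal H_1)|_Y,\mathcal B_R\cap Y,0\bigr)=d(M).
\]

If $b$ does not depend on $t$, the first homotopy preserves $Y$. In $Y$ it ends
at the map of Theorem~A, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
By \eqref{dM}, $d(M)\ge1$ in case (i), $d(M)=1$ in case (ii), and $d(M)=\pm1$ in
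case (iii). By Theorem~\ref{t4}, $\mathcal T_M$ has a fixed point $v$, which can be
taken in $Y$ if $b$ does not depend on $t$. Then $u=MP(\nabla v+b)$ is the
required solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
In the cases listed, $d(M)=0$ if $\chi(\Sigma)\ge1$, and $d(M)\ge2$ if
$\chi(\Sigma)\le-1$. For small $\rho>0$, Theorem~\ref{t4} and Lemma~\ref{lind}
give
\[
\deg\bigl(I-\mathcal T_M,\mathcal B_R\setminus\overline{\mathcal B_\rho},0\bigr)
\in\{d(M)-1,\ d(M)+1\}.
\]
Neither value is zero, so there is a fixed point $v\ne0$. Since $v=Gu$, the
corresponding density $u$ is not constant. If $b$ does not depend on $t$, we
argue in $Y$.
\end{proof}

\section{Some further results}\label{s7}

We first show that the restrictions on $\Sigma$ cannot be dropped.

\begin{proposition}
Let $\alpha=0$ and $T>0$.
\begin{enumerate}
\item[(i)] On the unit disc, for every $M\ge8\pi$ there is a smooth
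time-independent drift with no $T$-periodic solution of mass $M$.
\item[(ii)] On $\R^2/\mathbb Z^2$ there is a constant drift with no nontrivial
$T$-periodic solution of any mass.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $b=\nabla\psi+Z$, where $Z$ generates a group of isometries of $\Sigma$ that
preserve $\psi$. In the frame moving with $Z$ the drift is $\nabla\psi$. The free
energy is the same in both frames, so
\[
\frac d{dt}\int_\Sigma\Bigl(u\log u-\frac12uv-u\psi\Bigr)
=-\int_\Sigma u\,|\nabla(\log u-v-\psi)|^2 .
\]
For a $T$-periodic solution, $\log u-v-\psi$ is therefore constant in space, and
$u$ is transported by $Z$. Hence $u(\cdot,0)$ is invariant under the time-$T$ map
of $Z$.

For (ii), take $\psi=0$ and a constant $Z$ such that $TZ$ generates a dense
subgroup of the torus.

For (i), take $\psi=-M|x|^2/4\pi$ and $Z=\omega x^\perp$, with $\omega T/2\pi$
irrational. Then $u$ is radial. With $m(s)=\int_{B_s}u$ we have
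$su'/u=s(v+\psi)'=-m/2\pi$. Thus $(s^2u)'=\frac{m'}{2\pi}(2-\frac m{2\pi})$, and
\[
u(1)=\frac M\pi\Bigl(1-\frac M{8\pi}\Bigr)\le0 .
\]
This contradicts the positivity of $u$.
\end{proof}

The bound in Theorem~\ref{t3} does not involve the period. This allows us to
treat drifts with an arbitrary dependence on time.

\begin{theorem}
Let $\Sigma$ and $M$ be as in Theorem~\ref{t1}. For every bounded measurable
drift on $\Sigma\times\R$, problem \eqref{ks}--\eqref{mass} has a solution on
$\R$ which lies between two positive constants.
\end{theorem}

\begin{proof}
Let $b_n$ be the $2n$-periodic field that agrees with $b$ for $-n\le t<n$. Let
$u_n$ be a periodic solution given by Theorem~\ref{t1}. By Theorem~\ref{t3},
$C^{-1}\le u_n\le C$ with $C$ independent of $n$. By \eqref{L1} and the energy
estimate, a subsequence converges locally uniformly, and weakly in
$L^2_{loc}(\R;H^1(\Sigma))$. The limit is the required solution.
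\end{proof}

\appendix
\section{Two estimates for the Gaussian kernel}

We keep the notation $\eta$, $\omega_1$, $\omega_2$ of Section~\ref{s3}.

\begin{lemma}
For distinct $z,z'\in\R^2$ with $|z|\le|z'|$,
\begin{gather}
\Bigl|\frac{(z\eta(z)-z'\eta(z'))\cdot(z-z')}{|z-z'|^2}-\eta(z)\eta(z')\Bigr|
\le C\omega_1(z)\,\omega_2(z'),\label{A1}\\
|z|\,|z\eta(z)-z'\eta(z')|\le C|z-z'|\,\omega_1(z).\label{A2}
\end{gather}
\end{lemma}

\begin{proof}
Put $q=(\eta(z)-\eta(z'))/|z-z'|\ge0$. Since $|z'|^2-|z|^2\le2|z'||z-z'|$, we have
$q\le\eta(z)|z'|/2$. If $|z'|>2|z|$, we also have $q\le2\eta(z)/|z'|$. Use the
first bound when $|z'|\le\max\{1,2|z|\}$, and the second otherwise. In both cases
\[
q\le C\eta(z)^{1/2}\omega_2(z').
\]
Now write
\[
z\eta(z)-z'\eta(z')=(z-z')\eta(z')+z\bigl(\eta(z)-\eta(z')\bigr).
\]
Its modulus is at most $|z-z'|(\eta(z)+|z|q)$, which gives \eqref{A2}. The same
formula bounds the left-hand side of \eqref{A1} by $\eta(z')(1-\eta(z))+|z|q$.
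Since
\[
\eta(z')(1-\eta(z))\le|z|^2\eta(z')\le|z|\eta(z)^{1/2}\,|z'|\eta(z')^{1/2},
\]
we obtain \eqref{A1}.
\end{proof}

\end{document}
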